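# Inversion relations without convexity: polygons, polyominoes and lattice animals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou, Guttmann, Orrick and Rechnitzer proved that five classes of column-convex polygons have self-reciprocal generating functions. We replace their list by a necessary and sufficient criterion, and extend their identity to brick structures of arbitrary shape, topology and dimension. We then prove inversion relations, to all orders, for four models with no convexity restriction: self-avoiding polygons on a lattice with alternately oriented rows, osculating polygons, directed polyominoes, and lattice animals with contact weights. For ordinary self-avoiding polygons with $2m$ horizontal edges, we show that self-reciprocity holds exactly when $m\le2$.

## 1. Results

Figures are counted up to translation. A rational function $F(\mathbf z)$ is *self-reciprocal* if $F(1/\mathbf z)=\pm\mathbf z^{\beta}F(\mathbf z)$ for an integer vector $\beta$. In a power series with rational coefficients, variables are inverted coefficient by coefficient. We write $x^+=\max(x,0)$.

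### 1.1 Previous work

The main theorem of [1, Theorem 4.1] concerns Ferrers diagrams, stacks, staircase polygons of width at least 2, bar-graphs and column-convex polygons. It states that their fixed-width generating functions are self-reciprocal, even when each upward or downward boundary segment has its own variable. For column-convex polygons of width $m$, with $y$ marking the vertical half-perimeter and $q$ the area, this gives
$$H_m(1/y,1/q)=-\frac{1}{yq^m}H_m(y,q).\tag{1}$$
Every other family of figures treated in [1] is column-convex or bounded by four directed paths. The authors ask how to handle the constraints of non-directed problems in Stanley's framework. They also raise the possibility of polyomino inversion relations involving non-monomial changes of variables.

I know of no later extension of their theorem. The closest results are these.

- Stanley [2] proved reciprocity for $P$-partitions. Brändén [3] characterised sign-graded posets by a symmetry of the order polynomial. Our Lemma 7 uses Stanley's decomposition, and the rank function in Theorem 1 is of the kind used by Brändén.
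- Rechnitzer [4, 5] proved that the series of self-avoiding polygons with $2m$ horizontal edges is rational, with numerator degree at most the denominator degree. Equality of the degrees is reported in [5] as a numerical observation.
- Gunning, Guttmann and Nilsson [6] proved that the number $p_m(w)$ of flat LEGO structures with $m$ bricks of equal length $w$ is a polynomial satisfying $p_m(1-w)=(-1)^{m-1}p_m(w)$. Their classes of structures correspond to our planar types below. Their identity does not involve unequal lengths or perimeter.
- In statistical mechanics, inversion relations are found by inverting a transfer matrix. For non-integrable models they are then checked on series, as for the Potts model [7]; see [1, §2]. The substitutions in Theorems 4 and 6 are of this kind.

### 1.2 A complete criterion

Let $V$ be a finite set with $|V|\ge2$, for instance the horizontal edges of a figure. A *height function* is an element $h\in\mathbb Z^V$, taken up to an additive constant.

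A *height system* $\mathcal S$ is an acyclic directed graph on $V$ in which each arc is marked *strict* or *weak*. A *solution* satisfies $h_u<h_v$ on every strict arc $u\to v$ and $h_u\le h_v$ on every weak arc. The arcs generate a partial order $\prec$, and every cover relation of $\prec$ is an arc.

For a connected graph $E$ on $V$, put
$$F(\mathbf z)=\sum_{h\text{ solves }\mathcal S}\ \prod_{\{u,v\}\in E}z_{uv}^{(h_v-h_u)^+}z_{vu}^{(h_u-h_v)^+}.\tag{2}$$

**Theorem 1.** *The series $F$ is rational. It is self-reciprocal if and only if there is $\rho\in\mathbb Z^V$ such that the following conditions hold.*

*(i) For every cover $u\to v$, the difference $\rho_v-\rho_u$ is $1$ if the cover is strict and $-1$ if it is weak.*

*(ii) If $\{u,v\}\in E$ and $u,v$ are incomparable, then $\rho_u=\rho_v$.*

*(iii) The inequalities on the covers imply all the inequalities of $\mathcal S$.*

*In that case*
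$$F(1/\mathbf z)=(-1)^{|V|-1}F(\mathbf z)\prod_{\{u,v\}\in E,\ u\prec v}z_{uv}^{\rho_u-\rho_v}.\tag{3}$$

All five cases of [1, Theorem 4.1] are instances of (3); see §3.

### 1.3 Arbitrary shape and dimension

Let $d\ge2$, and call the last direction of $\mathbb Z^d$ vertical. A *brick* is a set of cells $\{c\}\times[b,t)$, with *column* $c\in\mathbb Z^{d-1}$, *bottom* $b$ and *top* $t>b$. Two bricks are *linked* if their columns are adjacent and their intervals intersect. A *brick structure* is a finite set of disjoint bricks whose link graph is connected. Bricks in one column may touch. The structures in which none do are exactly the polycubes, cut into maximal vertical runs.

Number the bricks lexicographically by column and height. The *type* of a structure records the columns up to translation. It also records, for all bricks $i,j$ in equal or adjacent columns (including $i=j$), which of $b_i<t_j$ and $t_j\le b_i$ holds.

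A type $\tau$ determines the number $m$ of bricks and the number $\ell_k$ of links in each horizontal direction $k$. Let $a$ be the volume of a structure, and let $2n_k$ be the number of its exposed unit faces perpendicular to direction $k$.

**Theorem 2.** *Let $\tau$ be any type. Let $E$ consist of all pairs of bottoms, all pairs of tops, and all pairs compared in $\tau$. Then the series (2) of structures of type $\tau$ is self-reciprocal, with $\rho=0$ on bottoms and $\rho=1$ on tops. Moreover $H_\tau(\mathbf y,q)=\sum q^a\prod_k y_k^{n_k}$ satisfies*
$$H_\tau(1/\mathbf y,1/q)=-q^{-m}\prod_{k=1}^{d-1}y_k^{\ell_k-m}\;H_\tau(\mathbf y,q).$$

Column-convex polygons of width $m$ form a single planar type. Theorem 2 gives (1), unchanged, for every planar type whose link graph is a tree.

### 1.4 Self-avoiding polygons

Call a self-avoiding polygon on $\mathbb Z^2$ *alternating* if it can be traversed with all east steps at even heights and all west steps at odd heights. These are the polygons of the lattice with alternately oriented rows. Let $P_m(y)$ count all self-avoiding polygons with $2m$ horizontal edges by vertical half-perimeter. Let $K_m(y,q)$ count the alternating ones, with $q$ marking area.

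**Theorem 3.**

*(a) For every $m$, $\;K_m(1/y,1/q)=-K_m(y,q)$.*

*(b) As $y\to\infty$, $P_m(y)\to-T_m$, where $T_m$ is the number of planar types with $m$ bricks whose link graph is a tree. The numerator and denominator of $P_m$ have equal degrees, and $P_m$ is self-reciprocal if and only if $m\le2$.*

Thus ordinary polygons satisfy no relation of the form (1). They do lie in a larger model that has an inversion relation.

Draw the square lattice diagonally, so that the edges at a vertex point NW, NE, SW and SE. An *osculating polygon* is an unrooted, unoriented closed walk that repeats no edge. It may touch itself at a vertex but may not cross itself. Weight the visited vertices as follows.

| Connections at the vertex | Name | Weight |
|---|---|---|
| SW–NW or SE–NE | side turn | $w_1$ |
| SW–NE or SE–NW | hop | $w_2$ |
| NW–NE | cup | $w_3$ |
| SW–SE | cap | $1$ |
| SW–NW and SE–NE | double turn | $w_4$ |
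| SW–SE and NW–NE | switch | $w_5$ |

These are the vertex states of the $O(n)$ loop model of [8]. Let $O(w_1,\dots,w_5)$ be the generating function. Cups and caps are equally numerous, so $O(t,t,t^2,0,0)$ counts all square-lattice self-avoiding polygons by perimeter. Likewise $O(t,t^2,t^4,t^2,0)$ counts those of the honeycomb lattice (see §5).

**Theorem 4.** *The series $O$ lies in $\mathbb Q(w_1,w_4)[[w_2,w_3,w_5]]$, and*
$$O(w_1,\dots,w_5)+O\!\left(\frac{w_1}{w_1^2-w_2^2},\frac{-w_2}{w_1^2-w_2^2},\frac{w_3}{w_4^2},\frac1{w_4},\frac{w_3-w_5}{w_4^2}\right)=-\frac{w_3}{w_4}.$$

### 1.5 Directed polyominoes and lattice animals

A *directed polyomino* is a finite set of cells containing the origin, in which every other cell has its west or south neighbour in the set. Let $a$ be its area, and let $2m$ and $2n$ be its horizontal and vertical perimeters. Its *site perimeter* $p$ is the number of outside cells whose west or south neighbour is in the set. Put
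$$D(x,y,s,q)=\sum x^my^ns^{p-1}q^a.$$
This series contains the cluster-size distribution of directed site percolation. No closed form is known; see [9] for results on the average site perimeter.

**Theorem 5.** *The series $D$ lies in $\mathbb Q(y,s,q)[[x]]$, and*
$$D\!\left(x,\frac1y,\frac1s,\frac1q\right)+D\!\left(x,\,s,\,y,\,\frac q{1-x}\right)=-x.$$

This is a polyomino inversion relation of the non-monomial kind suggested in [1]. It exchanges the vertical perimeter with the site perimeter.

Finally, an *animal* is a nonempty finite connected subgraph of $\mathbb Z^d$. Its *rods* are the components left after deleting all horizontal edges. A *contact* is a pair of its vertices that are adjacent in $\mathbb Z^d$ but not joined by an edge of the animal. Suppose it has $a$ vertices and $m$ rods, with $e_k$ edges and $f_k$ contacts in direction $k$. Put
$$A(x,q,\gamma,\boldsymbol\alpha,\boldsymbol\omega)=\sum x^mq^a\gamma^{f_d}\prod_{k=1}^{d-1}\alpha_k^{f_k}(\omega_k-\alpha_k)^{e_k}.$$
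Setting $\gamma=\alpha_k=1$ counts all bond animals. Setting $\gamma=\alpha_k=0$ counts all polycubes by volume and surface area in each direction.

**Theorem 6.** *In every dimension, the coefficients of $A$ as a series in $x$ are rational, and*
$$A(x,q,\gamma,\boldsymbol\alpha,\boldsymbol\omega)+A(x,1/q,1-\gamma,1/\boldsymbol\alpha,1/\boldsymbol\omega)=-x.$$

The substitutions in Theorems 4 and 6 send $w_4=0$ and $\boldsymbol\alpha=0$ to infinity. These two theorems therefore concern the weighted models, and do not restrict to relations for ordinary polygons or polycubes alone. Theorems 3(a) and 5 involve only area and perimeters.

## 2. The reciprocity lemma

Let $\mathcal S$ be a height system on a set of size $N$. Its *dual* $\mathcal S^*$ is obtained by exchanging the marks strict and weak. Call $\mathcal S$ *coherent* if some $\lambda\in\mathbb R^V$ strictly increases along strict arcs and strictly decreases along weak arcs. A system with only strict arcs is coherent. So is any disjoint union of directed paths.

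For a linear extension $L=(v_1,\dots,v_N)$ of $\prec$, let $C_L$ be the set of height functions whose *gaps* $g_k=h_{v_{k+1}}-h_{v_k}$ are all nonnegative. Call a weight $\mathrm{wt}(h)$ *geometric* if, on each $C_L$, it is an integer linear combination (possibly zero) of products
$$M_1^{g_1}\cdots M_{N-1}^{g_{N-1}},$$
where the $M_k$ are nonconstant monomials in variables $\mathbf z$ with nonnegative exponents. Let $F_{\mathcal S}$ be the sum of $\mathrm{wt}(h)$ over the solutions of $\mathcal S$.

**Lemma 7.** *If $\mathcal S$ is coherent and the weight is geometric, then $F_{\mathcal S}$ is rational and*
$$F_{\mathcal S}(1/\mathbf z)=(-1)^{N-1}F_{\mathcal S^*}(\mathbf z).$$
*The same holds if, for a fixed $\kappa\in\mathbb Z^V$, both sums are restricted by $h_u-h_v\equiv\kappa_u-\kappa_v\pmod 2$ for all $u,v$.*

*Proof.* Perturb $\lambda$ to be injective. Given $h$, list $V$ by increasing height, breaking ties by decreasing $\lambda$. The inequality on an arc $u\to v$ holds exactly when $u$ is listed before $v$. So $h$ is a solution exactly when its list is a linear extension.

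The list equals $L$ exactly when $g_k\ge\varepsilon_k$ for all $k$, where $\varepsilon_k=1$ if $\lambda_{v_k}<\lambda_{v_{k+1}}$ and $\varepsilon_k=0$ otherwise. For $\mathcal S^*$ we use $-\lambda$, which replaces $\varepsilon_k$ by $1-\varepsilon_k$.

Each product $\prod M_k^{g_k}$ therefore sums to $\prod M_k^{\varepsilon_k}/(1-M_k)$. The claim follows from
$$\frac{M^{-\varepsilon}}{1-M^{-1}}=-\frac{M^{1-\varepsilon}}{1-M}.$$

The parity restriction fixes the parity of each gap. For an even gap, use the same identity with $M^2$ in place of $M$. An odd gap contributes $M/(1-M^2)$ for either value of $\varepsilon$, and this changes sign when $M$ is inverted. ∎

A *statistic* is an integer combination of the functions $(h_v-h_u)^+$. Differences of heights are statistics. So are overlaps, since for $b\le t$ and $b'\le t'$,
$$|[b,t)\cap[b',t')|=(t-b')^+-(b-b')^+-(t-t')^++(b-t')^+.$$

Suppose that a vector $\phi$ of statistics is nonnegative on the solutions of $\mathcal S$ and takes each value there finitely often. Then $\mathbf z^{\phi}$ is geometric. Indeed, $\phi$ is linear in the gaps on $C_L$, and every choice of positive gaps gives a solution. Letting one gap grow shows that its coefficient vector is nonnegative and nonzero. This covers the weights used in §§3, 4 and 6.

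## 3. Proof of Theorem 1

Let $\mathcal A$ be the set of solutions, and write the summand in (2) as $\mathbf z^{\phi(h)}$. We have $\phi_{uv}-\phi_{vu}=h_v-h_u$ and $E$ is connected, so $\phi$ is injective.

**Sufficiency.** By (iii) we may delete all arcs other than covers. By (i) the remaining system is coherent, with $\lambda=\rho$. Also by (i), $h\mapsto h-\rho$ is a bijection from its solutions to those of its dual.

Consider the effect of this shift on an edge $\{u,v\}$ of $E$. If $u\prec v$, then $\phi_{uv}$ changes by $\rho_u-\rho_v$ and $\phi_{vu}$ stays zero. If $u,v$ are incomparable, neither changes, by (ii). Lemma 7 now gives (3).

**Rationality.** A *face* is the set of height functions whose coordinates have a prescribed relative order, including ties. A face $\sigma$ with $j+1$ distinct heights has dimension $j$. Its generating function has the form $\prod_{k=1}^jM_k/(1-M_k)$, where the monomials $M_k$ are nonconstant because $E$ is connected. The set $\mathcal A$ is a union of faces, so $F$ is rational.

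Inverting the variables turns this product into $(-1)^j\prod_k 1/(1-M_k)$. This is $(-1)^j$ times the generating function of the closure $\bar\sigma$, in which gaps may vanish. Hence
$$F(1/\mathbf z)=\sum_h f(h)\,\mathbf z^{\phi(h)},\qquad f(h)=\sum_{\sigma\subseteq\mathcal A,\ h\in\bar\sigma}(-1)^{\dim\sigma}.\tag{4}$$
Let $\mathcal B$ be the support of $f$. It is a union of faces. A height function without ties lies in $\mathcal B$ exactly when it lies in $\mathcal A$.

**Necessity.** Suppose $F(1/\mathbf z)=\pm\mathbf z^{-\beta}F(\mathbf z)$. By (4) and injectivity, there is a bijection $h\mapsto h'$ from $\mathcal B$ to $\mathcal A$ with $\phi(h')=\phi(h)+\beta$. Along an edge of $E$ from $u$ to $v$, the function $h'-h$ has increment $\beta_{uv}-\beta_{vu}$. So $\rho=h'-h$ is independent of $h$, and
$$\mathcal A=\mathcal B+\rho,\qquad \phi(h+\rho)=\phi(h)+\beta\quad(h\in\mathcal B).\tag{5}$$

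*Condition (i).* Let $u\to v$ be a cover, and put $\varepsilon=1$ if it is strict and $\varepsilon=0$ if it is weak. Choose a linear extension in which $v$ immediately follows $u$. For any integer $k$, choose $h$ with $h_v-h_u=k$ and all other gaps much larger than $|k|$ and the differences of $\rho$.

If $k\neq0$, then $h\in\mathcal B$ exactly when $k>0$. If $k=0$, the adjacent face with $h_u<h_v$ contributes to (4). The only other possible contribution is from the face of $h$ itself. It has the opposite sign and occurs exactly when the cover is weak. Thus $h\in\mathcal B$ if and only if $k\ge1-\varepsilon$.

On the other hand, $h+\rho\in\mathcal A$ if and only if $k+\rho_v-\rho_u\ge\varepsilon$. By (5), $\rho_v-\rho_u=2\varepsilon-1$.

*Condition (ii).* Let $\{u,v\}\in E$ be incomparable. Apply (5) to a height function with large gaps along a linear extension in which $u$ precedes $v$. This gives $\beta_{uv}=\rho_v-\rho_u$. An extension in which $v$ precedes $u$ gives $\beta_{uv}=0$.

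*Condition (iii).* Let $h$ satisfy the inequalities on the covers. By (i), $2h-\rho$ strictly increases along every cover, so it lies in $\mathcal A$. Therefore $2(h-\rho)\in\mathcal B$. Since $\mathcal B$ is a union of faces, $h-\rho\in\mathcal B$, and so $h\in\mathcal A$. ∎

**The five classes of [1].** Let column $i$ of a polygon be $[b_i,t_i)$. Let $E$ consist of the pairs $\{b_i,b_{i+1}\}$, $\{t_i,t_{i+1}\}$, $\{b_1,t_1\}$ and $\{b_m,t_m\}$. When the base is flat, merge the $b_i$ into one element $b$. Then (2) is the refined series of [1]. The following choices in (3) give the five identities of [1, Theorem 4.1].

| Class | Covers | $\rho(b_i)$ | $\rho(t_i)$ |
|---|---|---|---|
| column-convex | $b_i<t_j$ for $j=i-1,i,i+1$ | $0$ | $1$ |
| bar-graph | $b<t_i$ | $0$ | $1$ |
| staircase, $m\ge2$ | $b_i\le b_{i+1}<t_i\le t_{i+1}$ | $-i$ | $-i$ |
| Ferrers | $b<t_1\le\dots\le t_m$ | $0$ | $2-i$ |
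| stack | $b_m\le\dots\le b_1<t_1\le\dots\le t_m$ | $i-1$ | $2-i$ |

The criterion also shows why directed column-convex polygons are absent from that list. Their covers are $b_i\le b_{i+1}$, $b_{i+1}<t_i$ and $b_m<t_m$. For $m\ge3$, condition (i) forces $\rho(t_2)=\rho(t_1)-1$, which contradicts (ii).

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** The inequalities of $\tau$ ensure that bricks have positive length and that bricks in one column are disjoint and correctly ordered. They also determine the links: bricks $i,j$ in adjacent columns are linked exactly when $b_i<t_j$ and $b_j<t_i$. So the structures of type $\tau$ are exactly the solutions of these inequalities.

Every strict arc goes from a bottom to a top, and every weak arc goes from a top to a bottom. A directed cycle would contain a strict arc, which is impossible because $\tau$ has a solution. We therefore have a height system.

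Conditions (i) and (ii) are immediate for the stated $\rho$. Condition (iii) holds because every chain of covers from a bottom to a top starts with a strict arc. This proves the first assertion.

For the second, $n_k$ equals $a$ minus the sum of the overlaps $\min(t_i,t_j)-\max(b_i,b_j)$ over the links in direction $k$. The shift $h\mapsto h-\rho$ lowers $a$ by $m$ and each overlap by $1$. It therefore lowers $n_k$ by $m-\ell_k$. Apply Lemma 7. ∎

**Proof of Theorem 3.** We claim that a planar brick structure consists of the maximal vertical runs inside a self-avoiding polygon exactly when its link graph is a tree and all inequalities of its type hold strictly.

Strictness within columns says that the bricks are maximal runs. Strictness between adjacent columns then says that no two runs meet only at a corner. Both conditions are necessary. When they hold, the figure consists of $m$ closed rectangles glued along $\ell$ disjoint boundary segments, one for each link. It is a connected planar surface with boundary, of Euler characteristic $m-\ell$. It is thus a disc exactly when $\ell=m-1$. This proves the claim.

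For a tree type $\tau$, let $\mathcal S_\tau$ be its system with every arc made strict. This system is coherent and has $2m$ elements. Its solutions are the polygons of type $\tau$.

(a) A polygon is alternating exactly when all bottoms have one parity and all tops have the other. Every arc joins a bottom and a top. Under this parity restriction, $\mathcal S_\tau$ and $\mathcal S_\tau^*$ therefore have the same solutions. Apply the parity version of Lemma 7 and sum over the finitely many types.

(b) Let $n$ be the vertical half-perimeter. The weight $y^n$ is geometric, because there are finitely many polygons of a given perimeter. By Lemma 7,
$$P_m(1/y)=-\sum_\tau\ \sum_{h\text{ solves }\mathcal S_\tau^*}y^{n(h)}.$$
The constant height function solves each $\mathcal S_\tau^*$. It is the only solution of weight $1$, since all the monomials $M_k$ are nonconstant. Hence $P_m(1/y)=-T_m+O(y)$. As $T_m\ge1$, this gives both the limit and the equality of degrees.

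Only the horizontal bar has $n=1$, so $P_m(y)=y+O(y^2)$. Comparing lowest coefficients, self-reciprocity forces $T_m=1$. For $m\ge3$, the bar and a C-shape with one arm suitably prolonged have different types, so $T_m>1$. For $m\le2$ every polygon is column-convex, and (1) applies. ∎

Every tree type occurs among alternating polygons: replace each brick $[b,t)$ by $[2b,2t-1)$. For $m=3$ the types are the column-convex one and two C-shapes, and
$$P_3(y)=\frac{y(1+8y+17y^2+12y^3+3y^4)}{(1-y)^5},\qquad K_3(y,1)=\frac{y(1+10y^2+19y^4+10y^6+y^8)}{(1-y^2)^5}.$$

## 5. Proof of Theorem 4

**Tracks and events.** Take the vertices to be the points $(c,h)\in\mathbb Z^2$ with $c\equiv h\pmod2$, with edges from $(c,h)$ to $(c\pm1,h+1)$. Straighten the zigzag of edges between columns $c$ and $c+1$ into a vertical *track* at abscissa $c+\frac12$. The vertex $(c,h)$ becomes a *rung* at height $h$ between the tracks $c\pm\frac12$.

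Tracks and rungs form a honeycomb lattice, whose self-avoiding polygons are the osculating polygons without switches. A side turn visits one honeycomb vertex, and the other allowed states visit two. This gives the honeycomb specialisation in §1.4.

Call hops, cups, caps and switches *events*. At all other rungs the polygon simply follows its tracks. For $j=1,2$, let $L_j$ be the total length, summed over all columns $c$, of the set of real heights at which exactly $j$ of the tracks $c\pm\frac12$ are occupied.

Assign the heights $[h-1,h+1]$ in column $c$ to the vertex $(c,h)$. A side turn or hop contributes $2$ to $L_1$. A double turn or switch contributes $2$ to $L_2$, and a cup or cap contributes $1$ to $L_2$. So if
$$(w_1,\dots,w_5)=(X^2,\;X^2\xi,\;Y^2\zeta,\;Y^2,\;Y^2\eta),$$
a polygon has weight
$$X^{L_1}Y^{L_2}\,\xi^{\#\text{hops}}\,\zeta^{\#\text{cups}}\,\eta^{\#\text{switches}}.\tag{6}$$

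**Diagrams.** A *diagram* is a finite set $V$ of events, each with a column $c(v)$ and a vertex state, together with an acyclic choice of which is lower in every pair lying in equal or adjacent columns. (This is a heap of pieces in Viennot's sense [10].) The events touching any one track are then totally ordered. We impose two requirements:

- Consecutive events on a track agree on whether it is occupied between them, and the track is empty below its first event and above its last.
- The resulting curves form exactly one loop.

Up to translation there are finitely many diagrams of each size. The polygons with a given diagram are the solutions of its all-strict height system, subject to $h_u-h_v\equiv c(u)-c(v)\pmod2$.

The weight $X^{L_1}Y^{L_2}$ is geometric. Indeed, in each gap of a linear extension the set of occupied tracks is fixed, and it is nonempty because the loop is connected. Lemma 7 shows that each diagram has a rational series in $X,Y$. Since $L_1$ and $L_2$ are even, this proves the first assertion of the theorem.

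We have $|V|\equiv\#\text{hops}+\#\text{switches}\pmod 2$. So Lemma 7 also shows that
$$-O(X^{-2},\,-X^{-2}\xi,\,Y^{-2}\zeta,\,Y^{-2},\,-Y^{-2}\eta)\tag{7}$$
is the sum of (6) over all diagrams and all *weakly* order-preserving heights with the prescribed parities.

**Collapsing ties.** By parity, events in adjacent columns still have distinct heights. The objects counted by (7) are therefore the single loops in which each rung may carry an ordered stack of events.

Suppose that, within a stack, a cup or switch is immediately followed by a cap or switch. These two events enclose a closed curve, which must be the whole loop. The object is then one cup followed by one cap, and it contributes $\zeta$.

In every other case, replace each stack by its net connections. This gives an osculating polygon with the same $L_1$ and $L_2$. The possible stacks are the following.

- If one track enters from below, the stack consists of $j\ge0$ hops in alternating directions. It gives a side turn for even $j$ and a hop for odd $j$. The total event weights are $1/(1-\xi^2)$ and $\xi/(1-\xi^2)$.
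- If no track enters, the stack is empty or is one cup.
- If both tracks enter, the stack is empty, one cap, one switch, or a cap followed by a cup. The last two both give a switch, with total event weight $\eta+\zeta$.

Conversely, these stacks can be chosen independently at the vertices of any osculating polygon. Hence (7) equals
$$\zeta+O\!\left(\frac{X^2}{1-\xi^2},\;\frac{X^2\xi}{1-\xi^2},\;Y^2\zeta,\;Y^2,\;Y^2(\eta+\zeta)\right).$$
Substituting $X^2=1/w_1$, $Y^2=1/w_4$, $\xi=-w_2/w_1$, $\zeta=w_3/w_4$ and $\eta=-w_5/w_4$ gives the theorem. ∎

## 6. Proof of Theorem 5

**The two perimeters.** For finitely many finite sets $S_0,S_1,\ldots\subset\mathbb Z$, put
$$a=\sum_c|S_c|,\qquad n=a-\sum_c|S_c\cap S_{c+1}|,\qquad r=a-\sum_c|S_c\cap(S_{c+1}+1)|.$$
If these sets are the columns of a directed polyomino, then $n$ is its vertical half-perimeter and $r=p-1$. To see the latter, take the union of its translates by $(1,0)$ and $(0,1)$. This union has $a+r$ cells. It consists of the $a-1$ cells of the polyomino other than the origin and the $p$ perimeter cells.

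**Arrays.** An *array* of size $m$ assigns to each column $c\ge0$ an integer sequence $b\le t\le b'\le t'\le\cdots$ of even length, with $2m$ entries in total. Arrays are taken up to a common translation. Let $S_c$ be the union of the intervals $[b,t),[b',t'),\ldots$ in column $c$. We require that column $0$ has exactly two entries, and that every bottom in column $c+1$ belongs to $S_c$.

Call an array *strict* if each of its sequences is strictly increasing. Strict arrays are exactly the directed polyominoes with $m$ vertical runs, that is, with horizontal perimeter $2m$.

The *pattern* of an array records the number of entries in each column. It also records, for each entry $u$ in a column $c$ and each entry $v$ in column $c+1$, whether $h_u\le h_v$ or $h_v<h_u$. There are finitely many patterns of size $m$.

The pattern determines which entries of column $c+1$ belong to $S_c$. In particular it determines the condition on bottoms. It also determines $\delta=n-r$, because for each interval $[b,t)$ of column $c+1$, even an empty one,
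$$|S_c\cap[b+1,t+1)|-|S_c\cap[b,t)|=\mathbf 1_{t\in S_c}-\mathbf 1_{b\in S_c}.$$

**Inversion.** Fix the pattern of some array $h^0$. Let $\mathcal S$ consist of the inequalities of the pattern together with strict inequalities within columns. Write $c(u)$ for the column of an entry and $i(u)$ for its position in that column. For small $\epsilon>0$, the function $2h^0_u+c(u)+\epsilon\, i(u)$ increases along every arc, so $\mathcal S$ is acyclic. The function $\lambda_u=-c(u)+\epsilon\, i(u)$ shows that $\mathcal S$ is coherent.

The shear $\tilde h_u=h_u-c(u)$ maps the solutions of $\mathcal S^*$ bijectively onto *all* arrays with this pattern. Indeed, within columns the inequalities are weak. Between columns, $h_u<h_v$ becomes $\tilde h_u\le\tilde h_v$, and $h_v\le h_u$ becomes $\tilde h_v<\tilde h_u$. Moreover $a(h)=a(\tilde h)$ and $n(h)=r(\tilde h)$.

The strict arrays of the pattern have generating function $s^{-\delta}\sum(ys)^nq^a$. By Lemma 7, inverting $y,s,q$ turns it into
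$$-s^{\delta}\sum_{\tilde h}(ys)^{r}q^a=-\sum_{\tilde h}y^rs^nq^a.$$
Summing over patterns gives
$$D(x,1/y,1/s,1/q)=-\sum_{\text{all arrays}}x^{\text{size}}\,y^rs^nq^a.\tag{8}$$

**Collapsing ties.** If $S_0$ is empty, no later column has entries, and the array contributes $x$ to the sum. Otherwise the sets $S_c$ form a directed polyomino, since the bottom of each maximal run is a bottom of the array.

An integer $k$ lies in $S_c$ exactly when an odd number of entries of column $c$ are at most $k$. So the arrays giving a fixed polyomino arise from its strict array by inserting pairs of equal entries. Each inserted pair adds one bottom and one top at its height, and does not change the roles of entries at other heights.

Pairs may therefore be inserted at height $k$ in column $c+1$, in any number, exactly when $k\in S_c$. None may be inserted in column $0$. There are $a$ permitted positions, so the insertions contribute the factor $(1-x)^{-a}$. The sum in (8) thus equals $x+D(x,s,y,q/(1-x))$. ∎

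As an illustration, with $Q=ysq$,
$$D=\frac{Q}{1-Q}\,x+\frac{qQ\,(Q+s)}{(1-Q)^2(1-qQ)}\,x^2+\cdots,$$
and the identity can be checked directly to this order.

## 7. Proof of Theorem 6

The coefficient of $x$ in $A$ is $q/(1-q)$. Adding its value at $1/q$ gives $-1$, which accounts for the right side.

Let $m\ge2$. Number the rods lexicographically by column and height, and fix their columns up to translation. Only finitely many choices of columns admit a connected animal. Let rod $i$ occupy the heights $[b_i,t_i)$. Let $R$ be the set of indices $i$ for which rods $i$ and $i+1$ share a column.

**Horizontal edges.** Suppose rods $i,j$ lie in columns adjacent in direction $k$. Let $o_{ij}$ be their overlap, and write $\alpha_{ij}=\alpha_k$ and $\omega_{ij}=\omega_k$. Each of the $o_{ij}$ adjacent pairs of vertices is either an edge or a contact. The choice with no edge has weight $\alpha_{ij}^{o_{ij}}$, and all choices together have weight $\omega_{ij}^{o_{ij}}$.

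Summing over the horizontal edges that make the animal connected gives
$$\mathrm{wt}(h)=q^{\sum_i(t_i-b_i)}\sum_\Gamma\ \prod_{ij\in\Gamma}\left(\omega_{ij}^{o_{ij}}-\alpha_{ij}^{o_{ij}}\right)\prod_{ij\notin\Gamma}\alpha_{ij}^{o_{ij}}.$$
Here $ij$ ranges over pairs of rods in adjacent columns, and $\Gamma$ over the connected graphs on $\{1,\dots,m\}$ made of such pairs. The formula makes sense whenever all $b_i\le t_i$. It vanishes if some $b_i=t_i$, because every $\Gamma$ has an edge at $i$.

**Vertical contacts.** For $J\subseteq R$, let $\mathcal S_J$ be the system
$$b_i<t_i\ \ (\text{all }i),\qquad t_i\le b_{i+1}\ \ (i\in J),\qquad t_i<b_{i+1}\ \ (i\in R\setminus J).$$
It is a disjoint union of paths, so it is coherent. Vertical contacts are the equalities $t_i=b_{i+1}$ with $i\in R$, and
$$\mathbf 1_{t<b}+\gamma\,\mathbf 1_{t=b}=\gamma\,\mathbf 1_{t\le b}+(1-\gamma)\,\mathbf 1_{t<b}.$$
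The animals with the chosen columns therefore have generating function
$$\sum_{J\subseteq R}\gamma^{|J|}(1-\gamma)^{|R\setminus J|}\,F_{\mathcal S_J}(q,\boldsymbol\alpha,\boldsymbol\omega).\tag{9}$$

**The weight is geometric.** Fix a linear extension $L$. Say that a rod *spans* a gap if its bottom precedes the gap and its top follows it.

If some gap is spanned by no rod, the rods split into two nonempty groups with no overlap between them. Then $\mathrm{wt}$ vanishes on $C_L$.

Otherwise expand $\mathrm{wt}$ into signed monomials. Each has the form $\prod_kM_k^{g_k}$. The monomial $M_k$ has a factor $q$ for each rod spanning gap $k$, and a factor $\alpha_{ij}$ or $\omega_{ij}$ for each adjacent pair of such rods. In particular $M_k$ is nonconstant.

**Inversion.** The dual of $\mathcal S_J$ differs from $\mathcal S_{R\setminus J}$ only by allowing $b_i=t_i$, where the weight vanishes. Lemma 7 gives rationality and
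$$F_{\mathcal S_J}(1/q,1/\boldsymbol\alpha,1/\boldsymbol\omega)=-F_{\mathcal S_{R\setminus J}}(q,\boldsymbol\alpha,\boldsymbol\omega).$$
So (9) changes sign when $q,\boldsymbol\alpha,\boldsymbol\omega$ are inverted and $\gamma$ is replaced by $1-\gamma$. Summing over the choices of columns completes the proof. ∎
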